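\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\lsr}{\underline{\varrho}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title[Universality of the lower spectral radius]{Universality of the lower spectral radius for invertible matrices of low dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower spectral radius of a finite set of matrices is the slowest exponential rate at which products of those matrices can grow. It depends upper semi-continuously on the matrix entries, and when these are rational it can be approximated from above by an algorithm. In this article we show that neither statement can be improved, even for invertible matrices of low dimension. Every upper semi-continuous function on an interval with positive infimum is the restriction of the lower spectral radius to a line segment of tuples of invertible $2\times 2$ complex matrices, and a similar statement holds for functions of several variables. The lower spectral radii of finite subsets of $GL_3(\Q)$ are exactly the positive upper semi-computable numbers. In particular, some finite set of invertible $3\times 3$ integer matrices has a lower spectral radius which is not a computable real number.
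\end{abstract}

\maketitle

\section{Introduction}

Let $\sA=(A_1,\ldots,A_k)$ be a tuple of $d\times d$ matrices. The fastest exponential growth rate of products of these matrices is the joint spectral radius of G.-C. Rota and G. Strang \cite{RoSt60}. The slowest is the lower spectral radius, introduced by L. Gurvits \cite{Gu95}:
\begin{equation}\label{eq:inf}
\lsr(\sA):=\lim_{n\to\infty}\min_{i_1,\ldots,i_n}\|A_{i_n}\cdots A_{i_1}\|^{\frac1n}=\inf_{n\geq1}\min_{i_1,\ldots,i_n}\|A_{i_n}\cdots A_{i_1}\|^{\frac1n}.
\end{equation}
Here any operator norm may be used. We say that $\sA$ has the \emph{lower finiteness property} if $\lsr(\sA)=\rho(A_{i_n}\cdots A_{i_1})^{1/n}$ for some product, where $\rho$ is the ordinary spectral radius. For background and applications see \cite{GuPr13,Ju09}.

The joint spectral radius is both an infimum of norms and a supremum of spectral radii \cite{BeWa92}. It is therefore continuous \cite{HeSt95} and can be computed to any accuracy. For the lower spectral radius, \eqref{eq:inf} gives only half of each of these conclusions. The function $\lsr$ is upper semi-continuous, and if the matrices are rational then the number $\lsr(\sA)$ is \emph{upper semi-computable}, meaning that the set of larger rational numbers is recursively enumerable.

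Both of the missing halves are known to fail. J. Bochi and I. D. Morris \cite{BoMo15} characterised the points of continuity of $\lsr$ among compact sets of invertible matrices, and proved that it is locally Lipschitz on dominated sets. For tuples of fixed length, Morris \cite{Mo15} studied the pairs formed by a rank-one $2\times2$ matrix and a matrix with non-real eigenvalues, and found that on this manifold the discontinuities are meagre but of full measure. On the computational side, J. N. Tsitsiklis and V. D. Blondel \cite{TsBl97} showed that no algorithm approximates $\lsr$ for all integer matrices. The reason is that the existence of a zero product is undecidable. This was proved by M. S. Paterson \cite{Pa70} in dimension three, and very recently by T. Quartz, I. O. Shevchenko, H. De Sterck and J. Liu \cite{QSDL26} in dimension two. That argument requires singular matrices, and it does not produce any individual tuple whose lower spectral radius cannot be computed.

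These results leave open how irregular $\lsr$ can be. For example, one might hope that along a line of invertible tuples it has at least some structure beyond semi-continuity, or that it is computable once singular matrices are excluded. The purpose of this article is to determine exactly which functions and which numbers occur. We begin with functions.

\begin{theorem}\label{th:sections}
For a function $f\colon[0,1]^m\to\R$ the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is upper semi-continuous and $\inf f>0$.
\item[(ii)] For some $d$ and $k$ there is an affine map $\sA\colon[0,1]^m\to GL_d(\C)^k$ such that $\lsr(\sA(t))=f(t)$ for every $t\in[0,1]^m$.
\end{enumerate}
When they hold we may take $d=2m$, with $k$ depending only on $m$ and on an upper bound for $\sup f/\inf f$. We may also arrange that only one of the $k$ matrices depends on $t$, and that no $\sA(t)$ has the lower finiteness property.
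\end{theorem}

Thus for $m=1$ every admissible function already occurs for $2\times2$ complex matrices, and hence for $4\times4$ real matrices. This includes every positive continuous function, however poor its modulus of continuity. The discontinuities of an upper semi-continuous function always form a meagre $F_\sigma$ set, and for $\lsr$ nothing more can be said:

\begin{corollary}\label{co:disc}
There is an integer $k$ such that every meagre $F_\sigma$ subset of $[0,1]$ is the set of discontinuities of $t\mapsto\lsr(\sA(t))$ for some affine map $\sA\colon[0,1]\to GL_2(\C)^k$.
\end{corollary}

For real $2\times2$ matrices we can prescribe the function on a large Cantor set.

\begin{theorem}\label{th:real}
For every $\varepsilon>0$ there are an integer $k$ and a Cantor set $\mathcal K\subset[0,1]$ of Hausdorff dimension greater than $1-\varepsilon$ with the following property. For every upper semi-continuous $f\colon\mathcal K\to[1,2]$ there is an affine map $\sA\colon\R\to GL_2(\R)^k$ such that $\lsr(\sA(t))=f(t)$ for all $t\in\mathcal K$.
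\end{theorem}

We now turn to numbers.

\begin{theorem}\label{th:values}
Let $d\geq3$. A real number is the lower spectral radius of a finite subset of $GL_d(\Q)$ if and only if it is positive and upper semi-computable. The subset can always be chosen with cardinality bounded by an absolute constant.
\end{theorem}

\begin{corollary}\label{co:uncomp}
Some finite set of invertible $3\times3$ integer matrices has a lower spectral radius which is not a computable real number. Moreover, for every integer $\lambda\geq2$ there is a finite set $\sB\subset GL_3(\Q)$ such that no algorithm with input $C\in GL_3(\Q)$ can distinguish the case $\lsr(\sB\cup\{C\})=1$ from the case $\lsr(\sB\cup\{C\})\geq\lambda$.
\end{corollary}

We know of no earlier uncomputability result for the lower spectral radius of invertible matrices. Theorem \ref{th:values} is analogous to the description by M. Hochman and T. Meyerovitch of the entropies of multidimensional shifts of finite type \cite{HoMe10}, and Theorem \ref{th:sections} is in the spirit of the flexibility theorem of T. Kucherenko and A. Quas for pressure functions \cite{KuQu22}. We do not use either result. We do use Post's simulation of machines by rewriting rules and pairs of words \cite{Po46,Po47}, and a variant of Paterson's encoding of pairs of words by triangular matrices. Recording the states of an automaton by conjugation is also an old device, used for instance in \cite{BePo10}. What we need in addition is a quantitative form of that device which controls the norms of all products.

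The tuples constructed here are very special. Our results say nothing about Lebesgue-typical tuples, and in particular do not address the conjectures on typical pairs in \cite{BoFa06,BoMo15}. We have not been able to prove Theorem \ref{th:values} for $d=2$, nor Theorem \ref{th:sections} for real matrices of dimension less than four.

In \S2 we show how to pass from products constrained by a directed graph to unconstrained products. In \S3 and \S4 we construct graphs which realise prescribed functions, and in \S5 a graph which realises prescribed numbers. The theorems and corollaries are deduced in \S6.

\section{Preliminaries}

From now on $\|\cdot\|$ is the Euclidean norm or its operator norm. A \emph{graph} is a finite directed graph with vertices $1,\ldots,q$, in which loops and multiple edges are allowed. A \emph{path} $w=e_1\cdots e_n$ has length $|w|=n\geq1$ and traverses $e_1$ first. A \emph{labelling} $T$ assigns a matrix $T_e\in GL_d(\C)$ to each edge, where $d\geq2$, and we write $T_w:=T_{e_n}\cdots T_{e_1}$.

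\begin{definition}
Let $F_1,\ldots,F_q\in GL_d(\C)$ and $\kappa>0$. A labelling $T$ is \emph{$\kappa$-transverse} with respect to $F_1,\ldots,F_q$ if, for every path $w$ from $i$ to $j$, the upper-right entry of $F_jT_wF_i^{-1}$ has modulus at least $\kappa\|T_w\|$.
\end{definition}

\begin{proposition}\label{pr:graph}
Fix a graph, matrices $F_1,\ldots,F_q\in GL_d(\C)$ and constants $\kappa,c\in(0,1]$. There exist $G_1,\ldots,G_q\in GL_d(\C)$, with entries in the field generated by the entries of the $F_i$, having the following property. Let $T^1,\ldots,T^m$ be $\kappa$-transverse labellings, and let $\alpha>0$ satisfy
\begin{equation}\label{eq:hyp}
\prod_{r=1}^m\|T^r_w\|\geq\big(c\alpha^{|w|}\big)^m\qquad\text{for every path }w.
\end{equation}
For each edge $e$ from $i$ to $j$ put $M_e:=\bigoplus_{r=1}^mG_jT^r_eG_i^{-1}$, and let $\mathsf M$ be the tuple of these matrices. Then
\[\alpha\leq\lsr(\mathsf M)\leq\liminf_{|w|\to\infty}\max_r\|T^r_w\|^{\frac1{|w|}},\]
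where $w$ ranges over paths. Furthermore $\rho(M_{e_n}\cdots M_{e_1})\geq2\alpha^n$ for every sequence of edges $e_1,\ldots,e_n$ which is not a closed path.
\end{proposition}

\begin{proof}
Replacing each $T_e^r$ by $F_jT_e^rF_i^{-1}$ changes the norm along any path by a bounded factor which depends only on the $F_i$. After decreasing $\kappa$ and $c$ we may therefore assume that every $F_i$ is the identity. Let $\Lambda:=2/c$ and choose an integer $L\geq2\kappa^{-2}(\Lambda+2)$. Let $p$ be the last standard basis vector, define $Ev:=v_1p$, and put $G_i:=I+iLE$. Since $E^2=0$ we have $G_i^{-1}G_j=I+(j-i)LE$. Along a path the matrices $G_i$ telescope, which gives the upper bound for $\lsr(\mathsf M)$.

Let $T$ be a $\kappa$-transverse labelling, let $w$ be a path, and let $\ell$ be a nonzero integer. Suppose that $v\neq0$ lies in the cone $\mathcal C:=\{v\colon|v_1|\geq\frac\kappa2\|v\|\}$, and consider
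\[v':=T_w(I+\ell LE)v=T_wv+\ell Lv_1T_wp.\]
The number $\mu:=|\ell Lv_1|/\|v\|$ satisfies $\kappa\mu\geq\Lambda+2\geq4$, and transversality gives
\[|v_1'|\geq(\kappa\mu-1)\|T_w\|\,\|v\|,\qquad\|v'\|\leq(\mu+1)\|T_w\|\,\|v\|.\]
Hence $v'\in\mathcal C$ and $\|v'\|\geq\Lambda\|T_w\|\,\|v\|$.

Now cut an arbitrary sequence of edges $e_1,\ldots,e_n$ into maximal paths $w_1,\ldots,w_s$. The $r$th block of $M_{e_n}\cdots M_{e_1}$ has the form
\[G_jT^r_{w_s}(I+\ell_{s-1}LE)\cdots T^r_{w_2}(I+\ell_1LE)T^r_{w_1}G_i^{-1}\]
with nonzero integers $\ell_1,\ldots,\ell_{s-1}$. The vector $T^r_{w_1}p$ lies in $\mathcal C$ and has norm at least $\kappa\|T^r_{w_1}\|$. By the preceding paragraph the block has norm at least $C^{-1}\Lambda^s\prod_l\|T^r_{w_l}\|$, where $C:=\Lambda\kappa^{-1}(1+qL)^2$. Taking the geometric mean over $r$ and using \eqref{eq:hyp} we obtain
\[\|M_{e_n}\cdots M_{e_1}\|\geq C^{-1}2^s\alpha^n.\]
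Thus $\lsr(\mathsf M)\geq\alpha$. If the sequence is not a closed path then its $N$-fold repetition is cut into at least $N$ paths, and the last assertion follows from Gelfand's formula.
\end{proof}

We will verify transversality using expansions with small digits. By a \emph{series in base $X$ with digits bounded by $K$} we mean a sum $b=\sum_lc_lX^l$ in which the $c_l$ are integers, $|c_l|\leq K$, and $c_l=0$ for all large $l$. Its \emph{degree} $\deg b$ is the largest $l$ with $c_l\neq0$, or $-\infty$ if there is none. If $X\geq2K+1$ then the terms after the leading one contribute at most $\frac12X^{\deg b}$, so
\begin{equation}\label{eq:digits}
\tfrac12X^{\deg b}\leq|b|\leq2KX^{\deg b}.
\end{equation}

\begin{lemma}\label{le:offset}
Let $K\geq 1$ be an integer, let $b$ be a series in base $X$ with digits bounded by $K$, and put $y_i:=(K+1)i$ for $1\leq i\leq q$. Let $\nu\in\Z$ and suppose that $\nu\neq0$ or $i\neq j$. Then $X^\nu y_i+b-y_j$ is a series with digits bounded by $(q+1)(K+1)$, and its degree is $\max\{\nu,0,\deg b\}$.
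\end{lemma}

\begin{proof}
Only the digits in positions $\nu$ and $0$ are altered. Each of them is altered by a nonzero multiple of $K+1$ of modulus at most $q(K+1)$, so it is nonzero afterwards.
\end{proof}

\section{Behaviour on affine subspaces}

In this section we prove the following.

\begin{proposition}\label{pr:sections}
Let $m\geq1$ and $\lambda\geq2$ be integers, let $X\geq\lambda^{6m}$ be a perfect square, and let $k:=4+8(2X+1)^m$. For every $\Z^m$-periodic upper semi-continuous function $f\colon\R^m\to[1,\lambda]$ there is an affine map $\sA\colon\R^m\to GL_{2m}(\C)^k$, with only one non-constant component, such that for every $t\in[0,1]^m$ we have $\lsr(\sA(t))=f(t)$ and $\sA(t)$ does not have the lower finiteness property.
\end{proposition}

The idea is to store a table of local upper bounds for $f$ in the digits of one matrix entry. A product can have small norm only if it reads this table correctly, selects an entry whose address is close to $t$, and then grows at the rate recorded in that entry. Addresses are held in the real part and rates in the imaginary part. The imaginary part has small digits, and this provides transversality for every $t$.

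We write $|\cdot|$ for the maximum norm on $\R^m$, $\ii$ for the imaginary unit, and $\one:=(1,\ldots,1)$. List the pairs $(n,p)$ with $n\geq1$ and $p\in\{0,\ldots,X^n-1\}^m$ as $(n_h,p_h)$, $h\geq1$, and define $\theta_h\in[0,1]$ by
\[\lambda^{\theta_h}:=\sup\left\{f(x)\colon|x-X^{-n_h}p_h|\leq4X^{-n_h}\right\}.\]
Put $N_1:=0$, $R_h:=h(N_h+1+n_h)$ and $N_{h+1}:=N_h+1+n_h+R_h$. We define digit vectors $\gamma_l\in\{0,\ldots,X-1\}^m$ and symbols $\sigma_l\in\{0,1,2,3\}$ for $l\geq1$. The positions $N_h<l\leq N_{h+1}$ form the \emph{$h$th entry}, and are filled as follows:
\begin{itemize}
\item In the first position, $\sigma_l=2$ and $\gamma_l=0$.
\item In the next $n_h$ positions, $\sigma_l=3$ and the $\gamma_l$ are the base-$X$ digits of $p_h$, with the most significant first.
\item In the $j$th of the last $R_h$ positions, $\sigma_l=\lceil j\theta_h\rceil-\lceil(j-1)\theta_h\rceil\in\{0,1\}$ and $\gamma_l=0$.
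\end{itemize}
Let $\zeta:=\sum_{l\geq1}(\gamma_l+\ii\sigma_l\one)X^{-l}\in\C^m$. We note that
\begin{equation}\label{eq:address}
\sum_{l\geq1}\gamma_{N_h+1+l}X^{-l}-X^{-n_h}p_h\in[0,X^{-n_h}]^m.
\end{equation}

Our graph has four vertices. Each edge carries an affine map of $\C^m$ and a weight, as listed below. There is one edge for each choice of the parameters shown, where $\delta$ ranges over $\mathcal D:=\{-X,\ldots,X\}^m$, making $k$ edges in all.
\[\begin{array}{cllll}
\text{type}&\text{edge}&\text{map}&\text{weight}&\\ \hline
\text{(a)}&1\to1&z\mapsto X^{-1}z&1&\\
\text{(b)}&1\to2&z\mapsto Xz+\zeta&\lambda^2&\\
\text{(c)}&2\to2&z\mapsto Xz-\delta-\ii\sigma\one&\lambda^2&\sigma\in\{0,1,2,3\}\\
\text{(d)}&2\to3&z\mapsto Xz-t-\ii\sigma\one&\lambda^2&\sigma=2\\
\text{(e)}&3\to3&z\mapsto Xz-\ii\sigma\one&\lambda^2&\sigma=3\\
\text{(f)}&3\to4,\ 4\to4&z\mapsto Xz-\delta-\ii\sigma\one&\lambda^{2\sigma}&\sigma\in\{0,1\}
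\end{array}\]
An edge of type (c)--(f) is said to \emph{read} its symbol $\sigma$. The maps along a path $w$ compose to a map $z\mapsto X^\nu z+b$. If $s_w\geq1$ is the product of the weights, we define labellings $T^1,\ldots,T^m$ by
\[T^r_w:=s_wU^r_w,\qquad U^r_w:=X^{-\nu/2}\left(\begin{array}{cc}X^\nu&b_r\\0&1\end{array}\right).\]

Suppose that $w$ contains the edge (b). Then it consists of $n_0\geq0$ loops (a), the edge (b), and $n\geq0$ further edges, and $\nu=n+1-n_0$. Let the further edges read $\sigma_1',\ldots,\sigma_n'$, and put $\sigma'_l:=0$ for $l>n$. Let $\xi_l+\ii\eta_l\one$, with $\xi_l\in\R^m$ and $\eta_l\in\R$, be the image of $0$ under the part of $w$ which ends $l$ edges after (b). Then $b=\xi_n+\ii\eta_n\one$, and
\begin{equation}\label{eq:eta}
\eta_n=\sum_{l\geq1}(\sigma_l-\sigma'_l)X^{n-l}.
\end{equation}
If $w$ does not contain (b) then $|\nu|=|w|$, and $\operatorname{Im}b_r$ is given by the same formula with every $\sigma_l$ replaced by $0$. In all cases $\operatorname{Im}b_r$ is a series in base $X$ with digits bounded by $3$. For the next three lemmas we fix $t\in[0,1]^m$.

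\begin{lemma}\label{le:trans}
Each $T^r$ is $\frac1{48}$-transverse with respect to the matrices $F_i:=\left(\begin{smallmatrix}1&-4i\,\ii\\0&1\end{smallmatrix}\right)$, $1\leq i\leq4$.
\end{lemma}

\begin{proof}
Let $w$ be a path from $i$ to $j$. If $i=j$ then $\nu\neq0$. Apart from the scalar factor $s_wX^{-\nu/2}$, the upper-right entry of $F_jT^r_wF_i^{-1}$ is
\[\operatorname{Re}b_r+\ii\left(4iX^\nu+\operatorname{Im}b_r-4j\right).\]
By Lemma \ref{le:offset} the term in brackets has digits bounded by $20$ and degree $\max\{\nu,0,\deg\operatorname{Im}b_r\}$. Since $X\geq64$, \eqref{eq:digits} shows that the entry has modulus at least $\frac1{12}\max\{X^\nu,1,|\operatorname{Re}b_r|,|\operatorname{Im}b_r|\}$. Apart from the same scalar factor, $\|T^r_w\|$ is at most four times this maximum.
\end{proof}

\begin{lemma}\label{le:lower}
Every path $w$ satisfies $\prod_r\|T^r_w\|\geq(2X)^{-1/2}f(t)^{m|w|}$.
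\end{lemma}

\begin{proof}
If $w$ does not contain (b) then each $\|T^r_w\|\geq X^{|w|/2}\geq\lambda^{|w|}$. Suppose then that it does. Let $g\in\{0,\ldots,n\}$ be the largest integer such that
\[\sigma'_l=\sigma_l\quad\text{and}\quad|\xi_l|\leq3\qquad\text{for }1\leq l\leq g,\]
and let $P:=\max\{|\nu|,n-g\}$.

We first bound the matrices $U_w^r$. We claim that if $g<n$ then
\begin{equation}\label{eq:escape}
|b_r|\geq\tfrac12X^{n-g-1}\qquad\text{for some }r.
\end{equation}
If $\sigma'_{g+1}\neq\sigma_{g+1}$ this follows from \eqref{eq:eta} and \eqref{eq:digits}. Otherwise $|\xi_{g+1}|>3$. The inequality $|\xi_{l+1}|\geq X|\xi_l|-X$ implies $|\xi_{l+1}|-2\geq X(|\xi_l|-2)$, so $|\xi_n|\geq X^{n-g-1}$ and the claim again holds. Since $\|U^r_w\|^2\geq\max\{X^{|\nu|},|b_r|\}\geq1$ for every $r$, we conclude that
\begin{equation}\label{eq:penalty}
\prod_r\|U^r_w\|\geq(2X)^{-1/2}X^{P/2}\geq(2X)^{-1/2}\lambda^{3mP}.
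\end{equation}

We next claim that the weights of the first $g$ edges after (b) have product at least $f(t)^{2g}$. Since $\lambda\geq f(t)$ we need only consider the edges of type (f) among them; suppose there are $j\geq1$ of these. All $g$ edges read the correct symbols. The edge (d) therefore occurs in position $N_h+1$ for some $h$, and is followed by exactly $n_h$ loops (e). The $j$ edges of type (f) cannot read the symbol $2$, so they read the first $j$ of the last $R_h$ symbols of the $h$th entry. Their weights thus have product $\lambda^{2\lceil j\theta_h\rceil}$. Now
\[\xi_{N_h+1}\equiv\sum_{l\geq1}\gamma_{N_h+1+l}X^{-l}-t\pmod{\Z^m},\]
while $|\xi_{N_h+1}|=X^{-n_h}|\xi_{N_h+1+n_h}|\leq3X^{-n_h}$. By \eqref{eq:address}, $t$ lies within $4X^{-n_h}$ of $X^{-n_h}p_h$ modulo $\Z^m$. Hence $f(t)\leq\lambda^{\theta_h}$, and the claim follows.

Including the weight of (b) we have $s_w\geq f(t)^{2g+2}$. On the other hand
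\[|w|=n_0+1+n\leq2n+2+|\nu|\leq2g+2+3P,\]
so $s_w\lambda^{3P}\geq f(t)^{|w|}$. Combining this with \eqref{eq:penalty} proves the lemma.
\end{proof}

\begin{lemma}\label{le:upper}
We have $\liminf_{|w|\to\infty}\max_r\|T^r_w\|^{1/|w|}\leq f(t)$.
\end{lemma}

\begin{proof}
Given an integer $n_*\geq1$, choose $h$ such that $n_h=n_*$ and $t-X^{-n_h}p_h\in[0,X^{-n_h}]^m$. As $n_*\to\infty$ we have $h\to\infty$, and $\lambda^{\theta_h}\to f(t)$ by upper semi-continuity.

Form a path $w$ as follows. Take $N_{h+1}+1$ loops (a) and the edge (b), followed by the $N_h$ loops (c) with parameters $(\delta,\sigma)=(\gamma_l,\sigma_l)$ for $l=1,\ldots,N_h$. Next take the edge (d). By \eqref{eq:address} we now have $|\xi_{N_h+1}|\leq X^{-n_h}$, so after $n_h$ loops (e) the real part has norm at most $1$. Finish with $R_h$ edges of type (f) which read the remaining symbols of the $h$th entry, choosing $\delta\in\mathcal D$ at each step so that the real part continues to have norm at most $1$.

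For this path $\nu=0$ and $|b_r|\leq2$, so $\|U^r_w\|\leq3$. Moreover
\[|w|=2(N_{h+1}+1),\qquad s_w=\lambda^{2(N_h+n_h+2)+2\lceil R_h\theta_h\rceil}.\]
Since $R_h/N_{h+1}\to1$, we obtain $s_w^{1/|w|}\to f(t)$ as $n_*\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sections}]
Apply Proposition \ref{pr:graph} with $\kappa=\frac1{48}$ and $c=(2X)^{-1/2}$, and let $\sA(t)$ be the resulting tuple. The matrices $G_i$ do not depend on $t$. Only the label of the edge (d) depends on $t$; it does so affinely, and its determinant is constant. Lemmas \ref{le:trans}, \ref{le:lower} and \ref{le:upper} give $\lsr(\sA(t))=f(t)$ for $t\in[0,1]^m$. A product of length $n$ which corresponds to a closed path has spectral radius at least $X^{n/2}>f(t)^n$, and every other product has spectral radius at least $2f(t)^n$. The lower finiteness property therefore fails.
\end{proof}

\section{Real matrices of dimension two}

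If $t$ has small digits, then the real and imaginary parts used above can share a single real coordinate.

\begin{proposition}\label{pr:real}
Let $J\geq1$ be a perfect square, let $X:=256J$, and let
\[\mathcal K:=\Big\{\sum_{l\geq1}t_lX^{-l}\colon t_l\in\{0,\ldots,J\}\Big\}.\]
There is an integer $k$ such that for every upper semi-continuous $f\colon\mathcal K\to[1,2]$, some affine map $\sA\colon\R\to GL_2(\R)^k$ satisfies $\lsr(\sA(t))=f(t)$ for all $t\in\mathcal K$.
\end{proposition}

\begin{proof}
Extend $f$ periodically, giving it the value $1$ outside $\mathcal K+\Z$; the extension is upper semi-continuous. Repeat the construction of \S3 with $m=1$ and $\lambda=2$, making three changes. List only the pairs $(n,p)$ in which all digits of $p$ are at most $J$. Take $\mathcal D:=\{-J,\ldots,J\}$. Finally, in the map attached to each edge, replace the constant term $\xi+\ii\eta$ by the real number $7\xi+\eta$. Since the multipliers are real, the constant term $b$ of every path undergoes the same replacement.

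Let $t\in\mathcal K$. For every path we then have $b=7\xi+\eta$, where $\xi$ and $\eta$ are series with digits bounded by $3J$ and $3$ respectively. So $b$ has digits bounded by $K:=21J+3$, and a digit of $b$ vanishes only if the corresponding digits of $\xi$ and $\eta$ both vanish. By \eqref{eq:digits},
\begin{equation}\label{eq:share}
|b|\geq(12J)^{-1}\max\{|\xi|,|\eta|\}.
\end{equation}
Since $X\geq10(K+1)+1$, Lemma \ref{le:offset} and \eqref{eq:digits} show that the labelling is $(4K+4)^{-1}$-transverse with respect to the real matrices $F_i:=\left(\begin{smallmatrix}1&-(K+1)i\\0&1\end{smallmatrix}\right)$.

The proof of Lemma \ref{le:lower} is unchanged, except that by \eqref{eq:share} the factor $\frac12$ in \eqref{eq:escape} becomes $(24J)^{-1}$. Its conclusion thus holds with the constant $(24JX)^{-1/2}$. In the proof of Lemma \ref{le:upper} we let $p_h$ consist of the first $n_h$ digits of $t$, and use $\delta=-t_{n_h+l}$ on the $l$th edge of type (f). At the end of that path $|\xi|,|\eta|\leq1$, so $|b|\leq8$ and the conclusion of that lemma also holds. The result follows from Proposition \ref{pr:graph}.
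\end{proof}

\section{On the values taken at rational matrices}

With rational entries we can no longer store an infinite table, so we will generate the permitted growth rates by a computation. We use the following standard fact. There are a finite alphabet $\Sigma$ containing letters $\ta,\tb$, and a finite set of rewriting rules whose two sides are nonempty words over $\Sigma$, with this property: from a Turing machine enumerating a language $\mathcal L\subseteq\{\ta,\tb\}^+$ one can compute a nonempty word $S$ over $\Sigma$ such that $\mathcal L$ is exactly the set of words over $\{\ta,\tb\}$ derivable from $S$. To obtain such rules, apply Post's simulation \cite{Po47} to a universal enumerating machine, and add rules which allow it, after producing an output word, to erase everything else.

Let $\#\notin\Sigma$ be a further letter, and let $\omega(u)$ be the number of letters other than $\tb$ in a word $u$. Define
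\[\theta(\mathcal L):=\inf_{u\in\mathcal L}\frac{\omega(u\#)}{|u\#|},\qquad\theta(\emptyset):=1.\]

\begin{proposition}\label{pr:values}
For every integer $\lambda\geq2$ there is a finite set $\sB\subset GL_3(\Q)$ with the following property. From a machine enumerating $\mathcal L\subseteq\{\ta,\tb\}^+$ one can compute $C\in GL_3(\Q)$ such that $\lsr(\sB\cup\{C\})\geq\lambda^{\theta(\mathcal L)}$, with equality if $\mathcal L\neq\emptyset$.
\end{proposition}

Number the letters by a bijection $\chi\colon\Sigma\cup\{\#\}\to\{1,\ldots,K\}$. Choose a perfect cube $Y\geq8K+9$ such that $X:=Y^2\geq\lambda^{30}$. For a word $u=u_1\cdots u_n$ define
\[\phi_u(x):=X^{-n}x+\sum_{l=1}^n\chi(u_l)X^{-l},\]
so that $\phi_u\circ\phi_v=\phi_{uv}$. To \emph{push} a pair of words $(g,h)$ is to apply the map $(\phi_g,\phi_h)$ of $\R^2$. To \emph{pop} a letter $\sigma$ is to apply $(\phi_\sigma^{-1},\phi_\sigma^{-1})$. Our graph has three vertices and the following edges:
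\begin{itemize}
\item[(a)] for each $\sigma\in\{\ta,\tb,\#\}$, a loop at $1$ which pushes $(\sigma,\sigma)$, with weight $\lambda^{2\omega(\sigma)}$;
\item[(b)] an edge $1\to2$ which pushes $(\#,\#)$, with weight $\lambda^2$;
\item[(c)] for each rule $g\to h$, and for each $g=h\in\Sigma\cup\{\#\}$, a loop at $2$ which pushes $(g,h)$, with weight $\lambda^{2|g|}$;
\item[(d)] an edge $2\to3$ which pushes the empty word and $S\#$, with weight $1$;
\item[(e)] for each $\sigma\in\Sigma\cup\{\#\}$, a loop at $3$ which pops $\sigma$, with weight $1$.
\end{itemize}
Only the edge (d) depends on $\mathcal L$.

The maps along a path $w$ compose to $(\phi_Z^{-1}\circ\phi_V,\phi_Z^{-1}\circ\phi_W)$. Here $Z$ is the sequence of popped letters, and $V$ and $W$ are the concatenations of the first and second pushed words, taken in the reverse of the order of pushing. Write the two components as $x\mapsto X^{\nu_r}x+b_r$ for $r=1,2$. Then
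\begin{equation}\label{eq:stack}
\nu_1=|Z|-|V|,\qquad b_1=\sum_{l\geq1}\big(\chi(V_l)-\chi(Z_l)\big)X^{|Z|-l},
\end{equation}
where missing letters contribute $0$. The same formulas with $W$ in place of $V$ give $\nu_2$ and $b_2$. If $s_w$ is the product of the weights, define a labelling with values in $GL_3(\Q)$ by
\[T_w:=s_wU_w,\qquad U_w:=X^{-(\nu_1+\nu_2)/3}\left(\begin{array}{ccc}X^{\nu_1}&0&b_1\\0&X^{\nu_2}&b_2\\0&0&1\end{array}\right).\]
Let $n_*$ be the length of the longest common prefix of $V$, $W$ and $Z$, and put
\[P:=\max\{|V|,|W|,|Z|\}-n_*.\]

\begin{lemma}\label{le:trans2}
Let $y_i:=(K+1)i$. The labelling $T$ is $(8K+6)^{-1}$-transverse with respect to the matrices
\[F_i:=\left(\begin{array}{ccc}1&Y&-(1+Y)y_i\\0&1&-y_i\\0&0&1\end{array}\right).\]
\end{lemma}

\begin{proof}
Let $w$ be a path from $i$ to $j$. If $i=j$ then $\nu_1$ and $\nu_2$ are both nonzero. The last column of $F_i^{-1}$ is $(y_i,y_i,1)^T$. Hence, apart from the scalar factor $s_wX^{-(\nu_1+\nu_2)/3}$, the upper-right entry of $F_jT_wF_i^{-1}$ is
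\[\left(X^{\nu_1}y_i+b_1-y_j\right)+Y\left(X^{\nu_2}y_i+b_2-y_j\right).\]
By \eqref{eq:stack} and Lemma \ref{le:offset} this is a series in base $Y$ with digits bounded by $4(K+1)$, whose two summands occupy the even and the odd positions respectively. Its modulus is therefore at least $\frac12X^D$, where $D:=\max\{0,\nu_1,\nu_2,\deg b_1,\deg b_2\}$. Apart from the same scalar factor, $\|T_w\|\leq(4K+3)X^D$.
\end{proof}

\begin{lemma}\label{le:penalty2}
Every path satisfies $\|U_w\|\geq X^{(P-2)/6}$.
\end{lemma}

\begin{proof}
Write $\|U_w\|=X^D$, where $D\geq0$ since $\det U_w=1$. The diagonal entries of $U_w$ have product $1$, so they lie between $X^{-2D}$ and $X^D$. Thus $|\nu_1|,|\nu_2|\leq3D$, and the factor $X^{-(\nu_1+\nu_2)/3}$ is at least $X^{-2D}$. If $n_*<|Z|$ then one of $V$ and $W$ first differs from $Z$ in position $n_*+1$. By \eqref{eq:stack} and \eqref{eq:digits} we then have $X^D\geq\frac12X^{|Z|-n_*-1-2D}$. So in every case $|Z|-n_*\leq3D+2$. Since $|V|,|W|\leq|Z|+3D$, it follows that $P\leq6D+2$.
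\end{proof}

\begin{lemma}\label{le:weight2}
Let $\theta:=\theta(\mathcal L)$. Every path satisfies $s_w\geq\lambda^{\theta|w|-5P-1}$.
\end{lemma}

\begin{proof}
Write $V=V'v$, where $v$ is contributed by the edges (a), and $V'$ by the edges (b) and (c). We claim that
\begin{equation}\label{eq:density}
\omega(v)\geq\theta(|v|-2P).
\end{equation}
We may assume that $|v|>2P$. Then $v$ is nonempty. So is $Z$, since otherwise $P\geq|v|$. The path therefore contains (b) and (d), and $W=S\#W'v$, where
\[V'=u_0\#\cdots u_s\#,\qquad W'=u_0'\#\cdots u_s'\#\]
for words $u_l,u'_l$ over $\Sigma$ such that $u_l'$ is derivable from $u_l$ in zero or more steps.

The words $V$ and $W$ agree in their first $|V|-P$ letters, so $V'$ is a prefix of $W$. Comparing the blocks between the letters $\#$ gives $u_0=S$ and $u_{l+1}=u_l'$ for $l<s$. Thus $u:=u_s'$ is derivable from $S$, and $W=V'u\#v$. In particular $|u\#|=|W|-|V|\leq P$. Furthermore $v$ and $u\#v$ agree in their first $|v|-P$ letters, so these letters are also the first $|v|-P$ letters of the periodic word $u\#u\#\cdots$. Since $|v|-P>|u\#|$, the word $u$ occurs in $v$. It is therefore a word over $\{\ta,\tb\}$, and so belongs to $\mathcal L$. The word $v$ begins with at least $(|v|-2P)/|u\#|$ complete copies of $u\#$, which proves \eqref{eq:density}.

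It follows that $s_w=\lambda^{2|V'|+2\omega(v)}\geq\lambda^{2\theta|V|-4P}$. Every edge of type (a), (b) or (c) contributes at least one letter to $V$, so $|w|\leq|V|+1+|Z|\leq2|V|+P+1$. The result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:values}]
Since $X^{1/6}\geq\lambda^5$, Lemmas \ref{le:penalty2} and \ref{le:weight2} give $\|T_w\|\geq c\lambda^{\theta|w|}$ for every path, where $c:=\lambda^{-1}X^{-1/3}$. Neither $c$ nor the data in Lemma \ref{le:trans2} depend on $S$. Applying Proposition \ref{pr:graph} with $m=1$ we obtain rational matrices $M_e$ with lower spectral radius at least $\lambda^\theta$. Let $C$ be the matrix of the edge (d), which is computable from $S$, and let $\sB$ consist of the others, which do not depend on $S$.

Now let $u\in\mathcal L$, and let $S=u_0,u_1,\ldots,u_{s+1}=u$ be a derivation of $u$. For each $j\geq1$ there is a path $w$ with
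\[V=Z=u_0\#\cdots u_s\#(u\#)^j,\qquad W=Vu\#,\]
in which the factor $(u\#)^j$ is contributed by edges of type (a). The matrix $U_w$ does not depend on $j$, while $s_w=\lambda^{2j\omega(u\#)+O(1)}$ and $|w|=2j|u\#|+O(1)$. Letting $j\to\infty$, the upper bound in Proposition \ref{pr:graph} gives $\lsr(\sB\cup\{C\})\leq\lambda^{\omega(u\#)/|u\#|}$. We conclude by taking the infimum over $u\in\mathcal L$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th:sections}]
If (ii) holds then $f$ is an infimum of continuous functions by \eqref{eq:inf}. It is also bounded below by the positive continuous function $\min_i|\det A_i(t)|^{1/d}$, so (i) holds.

Conversely, suppose that (i) holds. Then $f$ is bounded above. Since $\lsr$ is homogeneous, we may assume that $1\leq f\leq\lambda$ for an integer $\lambda\geq2$. Define a $\Z^m$-periodic function by $\tilde f(t/2):=f(t)$ for $t\in[0,1]^m$, and by $\tilde f:=1$ outside the closed set $[0,\frac12]^m+\Z^m$. This function is upper semi-continuous. If $\sA$ is the map given by Proposition \ref{pr:sections} for $\tilde f$, with $X=\lambda^{6m}$, then $t\mapsto\sA(t/2)$ has all of the required properties.
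\end{proof}

\begin{proof}[Proof of Corollary \ref{co:disc}]
Write the set as $\bigcup_{n\geq1}E_n$, with each $E_n$ closed and nowhere dense. Let $f:=1+\sup_n2^{-n}\chi_{E_n}$, where $\chi_{E_n}$ is the indicator function. Then $f\colon[0,1]\to[1,2]$ is upper semi-continuous, and equals $1$ precisely on the complement of the set. That complement is dense, so it is exactly the set of continuity points of $f$. Now apply Theorem \ref{th:sections}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:real}]
The set $\mathcal K$ in Proposition \ref{pr:real} has Hausdorff dimension $\log(J+1)/\log(256J)$, which tends to $1$ as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:values}]
Necessity follows from \eqref{eq:inf}, using an operator norm which is rational on rational matrices, together with the bound $\lsr(\sA)\geq\min_i|\det A_i|^{1/d}$.

Conversely, let $\alpha>0$ be upper semi-computable. After multiplying by a power of $2$ we may assume that $1\leq\alpha<2$. The language
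\[\mathcal L:=\left\{u\in\{\ta,\tb\}^+\colon2^{\omega(u\#)/|u\#|}>\alpha\right\}\]
is recursively enumerable. The ratios $\omega(u\#)/|u\#|$ are dense in $[0,1]$, so $\mathcal L$ is nonempty and $2^{\theta(\mathcal L)}=\alpha$. Proposition \ref{pr:values} with $\lambda=2$ now gives a subset of $GL_3(\Q)$, of bounded cardinality, whose lower spectral radius is $\alpha$. For $d>3$ we take the direct sum of each matrix with an identity block. This does not change the lower spectral radius, since $\alpha\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:uncomp}]
Let $H$ be a recursively enumerable set of positive integers which is not recursive. The number $2-\sum_{n\in H}3^{-n}$ is upper semi-computable but not computable. Realise it by Theorem \ref{th:values} with $d=3$, and multiply the matrices by a common denominator. This proves the first assertion.

For the second, given $n$ consider a machine which waits until $n$ is enumerated into $H$, and then enumerates $\{\tb\}^+$. Let $C_n$ be the matrix given by Proposition \ref{pr:values} for this machine. Then $\lsr(\sB\cup\{C_n\})$ equals $1$ if $n\in H$, and is at least $\lambda$ otherwise. An algorithm distinguishing these two cases would decide $H$.
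\end{proof}

\end{document}
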